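\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\ein}{\mathrel{\epsilon}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ultrapowers of II$_1$ factors that determine the ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah, Hart and Sherman proved that the ultrapower of a II$_1$ factor of cardinality $\fc$ depends on the ultrafilter exactly when the Continuum Hypothesis fails. We show that in this case some II$_1$ factor of cardinality $\fc$ has isomorphic ultrapowers only for isomorphic ultrafilters. It is moreover consistent that every II$_1$ factor of density character less than $\fc$ has this property, and this bound is optimal.
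\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a II$_1$ factor. Ultrafilters on $\bbN$ that are \emph{isomorphic}, meaning that they differ by a permutation of $\bbN$, give isomorphic ultrapowers of $M$. How many other coincidences are there? For $M$ of cardinality $\fc=2^{\aleph_0}$, Ge and Hadwin (\cite{GeHa}) showed that under the Continuum Hypothesis all ultrapowers of $M$ are isomorphic. Farah, Hart and Sherman (\cite[Theorem 3.1]{FHS1}) proved the converse. Farah and Shelah (\cite{FS}) then showed that if the Continuum Hypothesis fails, there are $2^{\fc}$ isomorphism types. These nonisomorphism results concern ultrafilters constructed for the purpose, and they do not decide whether two given ultrafilters yield the same algebra.

Say that $M$ \emph{determines the ultrafilter} if $M^{\cU}\cong M^{\cV}$ holds only when $\cU$ and $\cV$ are isomorphic. In Theorem~\ref{T.ZFC} we prove in ZFC that such factors exist in every cardinality that a II$_1$ factor can have, with the single exception of $\aleph_1$. Thus the Continuum Hypothesis fails if and only if some II$_1$ factor of cardinality $\fc$ determines the ultrafilter. It also follows that the cardinality assumption in \cite[Theorem 3.1]{FHS1} cannot be relaxed.

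In Theorem~\ref{T.sep} we show that, consistently, \emph{every} II$_1$ factor of density character less than $\fc$ determines the ultrafilter. This includes all separable factors. At density character $\fc$ there is a counterexample in ZFC (Proposition~\ref{P.sharp}). For separable factors the failure of the Continuum Hypothesis is not enough: under Martin's Axiom, branching the construction of \cite{ER} gives $2^{\fc}$ ultrafilters whose ultrapowers are saturated, and therefore isomorphic. The last section treats the relative commutant of the hyperfinite factor and some C*-algebras.

The closest earlier rigidity result known to us is due to Shelah (\cite{Sh}). He forced a single ultrafilter for which all isomorphisms between ultraproducts of certain countable structures act coordinatewise. Recently Alekseev--Thom (\cite{AT}) and Ando--Goldbring (\cite{AG}) separated matrix ultraproducts by their theories. Theories cannot separate the ultrapowers of one factor, but we use the definable groups of \cite{AG} in \S\ref{S.sep}.

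We now fix terminology. {\bf Throughout, $\cU$ and $\cV$ denote nonprincipal ultrafilters on $\bbN$.} A statement holds for \emph{$\cU$-most} $n$ if it holds on a set in $\cU$, and for \emph{almost all} $n$ if it holds on a cofinite set. We write $\cU\leq\cV$ if $\cU$ is the image of $\cV$ under a map $\bbN\to\bbN$. If $\cU\leq\cV\leq\cU$ then $\cU\cong\cV$ (\cite[\S9]{CN}). Ultraproducts of factors are tracial, and distances and density characters refer to $\|x\|_2=\tau(x^*x)^{1/2}$. Averaging over unitaries gives the standard identity
\begin{equation}\label{E.comm}
\textstyle(\prod_{\cU}B_n)'\cap\prod_{\cU}M_n=\prod_{\cU}(B_n'\cap M_n)
\end{equation}
for von Neumann subalgebras $B_n\subseteq M_n$. The unitary group satisfies $U(M^{\cU})=U(M)^{\cU}$. By Dye's theorem (\cite{Dye}), II$_1$ factors whose unitary groups are isomorphic as abstract groups are isomorphic or anti-isomorphic.

\section{Nonseparable II$_1$ factors}

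The cardinality $\kappa$ of a II$_1$ factor, like that of any nonzero Banach space, satisfies $\kappa^{\aleph_0}=\kappa$. The goal of this section is the following.

\begin{theorem}\label{T.ZFC}
For an infinite cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$ the following are equivalent.
\begin{enumerate}
\item Some II$_1$ factor of cardinality $\kappa$ determines the ultrafilter.
\item For some II$_1$ factor $M$ of cardinality $\kappa$, the groups $U(M)^{\cU}$ and $U(M)^{\cV}$ are isomorphic only when $\cU\cong\cV$.
\item $\kappa>\aleph_1$.
\end{enumerate}
In particular, for $\kappa=\fc$ each of \textup{(1)} and \textup{(2)} is equivalent to the failure of the Continuum Hypothesis.
\end{theorem}

We need three lemmas. An isomorphism of ultrapowers will at first give us only random maps between the ultrafilters, and the first lemma says that these suffice. The colouring in its proof comes from \cite{KOSZW}.

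\begin{lemma}\label{L.measures}
Let $\mu_m$ and $\nu_n$ be probability measures on $\bbN$. Assume $\lim_{m\to\cV}\mu_m(X)=1$ for all $X\in\cU$ and $\lim_{n\to\cU}\nu_n(Y)=1$ for all $Y\in\cV$. Then $\cU\cong\cV$.
\end{lemma}

\begin{proof}
After perturbations tending to zero in norm, all the measures have finite support. Let $\rho_n=\sum_m\nu_n(\{m\})\mu_m$. Then $\lim_{n\to\cU}\rho_n(X)=1$ for $X\in\cU$.

By recursion, colour $\bbN$ with two colours so that for each $n$ at least half of the $\rho_n$-mass of $[0,n)$ has the colour opposite to that of $n$. Downward recursion on finite intervals and compactness give a second colouring with the same property for $(n,\infty)$. Some $X\in\cU$ is monochromatic for both. For $n\in X$ we have $\rho_n(\bbN\setminus X)\geq\frac12(1-\rho_n(\{n\}))$, so $\lim_{n\to\cU}\rho_n(\{n\})=1$.

Let $Y$ be the set of $m$ such that $\mu_m$ gives mass greater than $1/2$ to a point $\varphi(m)$. Since $\rho_n(\{n\})\leq\frac12(1+\nu_n(Y))$, we have $Y\in\cV$. If $X\in\cU$ then $\mu_m(X)>1/2$, and hence $\varphi(m)\in X$, for $\cV$-most $m$. Thus $\cU\leq\cV$, and by symmetry $\cV\leq\cU$.
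\end{proof}

Fix $\kappa=\kappa^{\aleph_0}>\aleph_1$. We shall attach subsets of $\bbN$ to stationary sets and recover them from relative commutants. The general idea comes from Shelah's nonstructure theory; see \cite{FK} for its use in operator algebras.

Let $\theta=\max(\aleph_2,\operatorname{cf}\fc)$. Write $\mathcal P(\bbN)$ as the union of $\theta$ families, each of size at most some regular cardinal in $[\aleph_2,\kappa]$. By splitting stationary sets we can choose the following data. Each $\delta<\theta$ of cofinality $\omega_1$ gets a regular cardinal $\lambda_\delta\in[\aleph_2,\kappa]$, and each $\gamma<\lambda_\delta$ of cofinality $\omega_1$ gets a set $X_{\delta,\gamma}\subseteq\bbN$. For every $X\subseteq\bbN$ there are stationarily many $\delta$ such that $\{\gamma:X_{\delta,\gamma}=X\}$ is stationary in $\lambda_\delta$.

Define a graph as follows. It contains a clique $D=\theta\times\kappa$. Every other vertex $v$ has a \emph{shadow} $\sigma(v)\subseteq D$, and its set of neighbours in $D$ is $D\setminus\sigma(v)$. With $\delta<\theta$ of cofinality $\omega_1$, these other vertices are:
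\begin{itemize}
\item $h_n$, for $n\in\bbN$, with empty shadow;
\item $a_\alpha$, for $\alpha<\theta$, with shadow $(\alpha+1)\times\kappa$;
\item $a_{\delta,\gamma}$, for $\gamma<\lambda_\delta$, with shadow $\delta\times(\gamma+1)$;
\item $z_{\delta,\gamma,n,C}$, for $\gamma<\lambda_\delta$ of cofinality $\omega_1$, $n\in X_{\delta,\gamma}$ and countable $C\subseteq\delta\times\kappa$, with shadow $(\delta\times\gamma)\mathbin{\triangle}C$.
\end{itemize}
The only further edges join $z_{\delta,\gamma,n,C}$ to $h_n$. We call $n$ the \emph{index} of $z_{\delta,\gamma,n,C}$, and write $Z_{\delta,\gamma}$ for the set of these vertices with given $\delta$ and $\gamma$. The set of neighbours of $v$ is $\lk v$.

Put $H_v=\mathbb Z$ for $v\in D$. For $v\notin D$ let $H_v$ be a copy of $H=\mathrm{SL}_3(\mathbb Z)$, an ICC group with property (T). Let $\Gamma$ be the graph product (\cite{Green}), that is, the free product of the $H_v$ modulo the relations that groups at adjacent vertices commute. For a set $W$ of vertices, the subgroup $\Gamma_W$ generated by the $H_v$, $v\in W$, is the graph product over the induced subgraph, and $W\mapsto\Gamma_W$ preserves intersections.

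Let $M=L(\Gamma)$ and $L(W)=L(\Gamma_W)$. Then $M$ has cardinality $\kappa$, and each element of $M^{\cU}$ lies in $L(W)^{\cU}$ for a countable $W$. The conditional expectations onto the $L(W)$ act by restricting Fourier series. Hence
\begin{equation}\label{E.square}
\textstyle\prod_{\cU}L(W_n)\cap\prod_{\cU}L(W_n')=\prod_{\cU}L(W_n\cap W_n').
\end{equation}
For $E\subseteq D$ let $M(E)=L(D\cup\{v:\sigma(v)\subseteq E\})$. Call $E$ \emph{basic} if it is a nonempty finite union of shadows of vertices $a_\alpha$ and $a_{\delta,\gamma}$.

\begin{lemma}\label{L.graph}
The algebra $M$ is a II$_1$ factor, and the following hold in $M^{\cU}$.
\begin{enumerate}
\item For vertices $v_n\notin D$, the commutant of the diagonal copy of $H$ in $\prod_{\cU}L(H_{v_n})$ is $\prod_{\cU}L(\lk v_n)$.
\item For $E\subseteq D$, the commutant of $L(D\setminus E)^{\cU}$ is $M(E)^{\cU}$. In particular $M(E)^{\cU}$ is its own bicommutant.
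\item If $E$ is basic, then $M(E)^{\cU}$ is the bicommutant of a countable set.
\item If $E$ is the union of a chain of basic sets $E_i$ of uncountable cofinality, then $M(E)^{\cU}$ is the bicommutant of $\bigcup_iM(E_i)^{\cU}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $v$, the group $\Gamma$ is an amalgamated product over $\Gamma_{\lk v}$ in which one factor is $H_v\times\Gamma_{\lk v}$. A nontrivial element of $H_v$ fixes exactly one vertex of the Bass--Serre tree, so its centralizer lies in that factor. Elements outside that factor therefore have infinite $H_v$-conjugacy classes. So $L(H_v)'\cap M$ is $L(\lk v)$ for $v\notin D$, and it is $L(\{v\}\cup\lk v)$ for $v\in D$. As $\bigcap_\alpha\lk a_\alpha=\emptyset$, the center of $M$ is trivial.

Property (T), applied to the conjugation actions on $L^2(M)$, now gives (1), and \eqref{E.comm} gives (2). If $E$ is basic, then $L(D\setminus E)^{\cU}$ is the commutant of finitely many groups $H_v$, by (1) and \eqref{E.square}. This gives (3).

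In (4), the commutant of the union is $\bigcap_iL(D\setminus E_i)^{\cU}$. Every countable subset of $E$ lies in some $E_i$, so by \eqref{E.square} this intersection is $L(D\setminus E)^{\cU}$. Now use (2).
\end{proof}

Let $E_\alpha=\alpha\times\kappa$ and $E^\delta_{\alpha,\gamma}=E_\alpha\cup(\delta\times\gamma)$. For $\delta$ and $\gamma<\lambda_\delta$ of cofinality $\omega_1$ let
\[
W_{\delta,\gamma}=D\cup\{v:\sigma(v)\subseteq E^\delta_{\alpha,\beta}\text{ for some }\alpha<\delta,\ \beta<\gamma\},
\]
and put $P_{\delta,\gamma}=L(W_{\delta,\gamma})$ and $Q_{\delta,\gamma}=L(W_{\delta,\gamma}\cup Z_{\delta,\gamma})$. By the list of shadows, $Z_{\delta,\gamma}$ consists exactly of the vertices outside $W_{\delta,\gamma}$ whose shadow lies in $E^\delta_{\alpha,\gamma}$ for some $\alpha<\delta$. Since both cofinalities are uncountable,
\begin{equation}\label{E.PQ}
P_{\delta,\gamma}^{\cU}=\bigcup_{\alpha<\delta,\ \beta<\gamma}M(E^\delta_{\alpha,\beta})^{\cU},\qquad
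Q_{\delta,\gamma}^{\cU}=\bigcup_{\alpha<\delta}M(E^\delta_{\alpha,\gamma})^{\cU}.
\end{equation}

\begin{lemma}\label{L.pin}
Let $\pi\colon M^{\cU}\to M^{\cV}$ be an isomorphism and let $X\subseteq\bbN$. For arbitrarily large $\delta<\theta$ there is $\gamma$ such that $X_{\delta,\gamma}=X$, $\pi(P_{\delta,\gamma}^{\cU})=P_{\delta,\gamma}^{\cV}$ and $\pi(Q_{\delta,\gamma}^{\cU})=Q_{\delta,\gamma}^{\cV}$.
\end{lemma}

\begin{proof}
Write $E\to E'$ if $\pi(M(E)^{\cU})\subseteq M(E')^{\cV}$ and $\pi^{-1}(M(E)^{\cV})\subseteq M(E')^{\cU}$. Every countable subset of either ultrapower of $M$ lies in the ultrapower of some $M(E_\alpha)$. By Lemma~\ref{L.graph}(2) and (3), for each $\alpha<\theta$ there is $\alpha'<\theta$ with $E_\alpha\to E_{\alpha'}$. Choose a large $\delta$ closed under $\alpha\mapsto\alpha'$ such that $\{\gamma:X_{\delta,\gamma}=X\}$ is stationary. By Lemma~\ref{L.graph}(4), $E_\delta\to E_\delta$.

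Every shadow contained in $E_\delta$ lies in some $E^\delta_{\alpha,\beta}$ with $\alpha<\delta$ and $\beta<\lambda_\delta$, and these sets form a countably directed family. So the same argument gives, for each such pair $(\alpha,\beta)$, another such pair with $E^\delta_{\alpha,\beta}\to E^\delta_{\alpha',\beta'}$.

Restrict $\alpha$ and $\alpha'$ to a cofinal set of $\aleph_1$ successor ordinals in $\delta$. For fixed $\alpha$, one value of $\alpha'$ works for cofinally many $\beta<\lambda_\delta$, and hence for all $\beta$. With this $\alpha'$ fixed, write $\beta'=\beta'(\alpha,\beta)$. Choose $\gamma$ with $X_{\delta,\gamma}=X$ that is closed under the $\aleph_1$ functions $\beta'(\alpha,\cdot)$. Lemma~\ref{L.graph}(4) gives $E^\delta_{\alpha,\gamma}\to E^\delta_{\alpha',\gamma}$. Both assertions now follow from \eqref{E.PQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.ZFC}]
If $\kappa=\aleph_1$ then the Continuum Hypothesis holds, and (1) and (2) fail by \cite[Theorem 3.1]{FHS1}. Assume $\kappa>\aleph_1$. We prove that the factor $M$ above satisfies (1). Then (2) follows by Dye's theorem, because a group factor is isomorphic to its opposite.

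Let $\pi\colon M^{\cU}\to M^{\cV}$ be an isomorphism. Let $K$ be the diagonal copy of $H$ in $\prod_{\cU}L(H_{h_n})$, so that $K'=\prod_{\cU}L(\lk h_n)$. The set $\lk h_n$ meets $Z_{\delta,\gamma}$ exactly when $n\in X_{\delta,\gamma}$. Using \eqref{E.square} we obtain:
\begin{enumerate}
\item[(a)] if $X_{\delta,\gamma}\in\cU$, then $K'\cap Q_{\delta,\gamma}^{\cU}$ contains a unitary orthogonal to $P_{\delta,\gamma}^{\cU}$;
\item[(b)] if $X_{\delta,\gamma}\notin\cU$, then $K'\cap Q_{\delta,\gamma}^{\cU}\subseteq P_{\delta,\gamma}^{\cU}$.
\end{enumerate}

Fix a countable $W_0$ with $\pi(K)\subseteq L(W_0)^{\cV}$. Apply Lemma~\ref{L.pin} with $X=\bbN$ to get $(\delta_0,\gamma_0)$ with $W_0\subseteq W_{\delta_0,\gamma_0}$. By (a) there is a unitary $y\in Q_{\delta_0,\gamma_0}^{\cV}$ that commutes with $\pi(K)$ and is orthogonal to $P_{\delta_0,\gamma_0}^{\cV}$. Represent it by $y_m\in Q_{\delta_0,\gamma_0}$ with $\|y_m\|_2=1$ and $y_m\perp P_{\delta_0,\gamma_0}$. Each $g$ in the Fourier support of $y_m$ involves a vertex of $Z_{\delta_0,\gamma_0}$. Let $n(g)$ be the least index of such a vertex, and define probability measures
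\[
\mu_m(X)=\sum_{n(g)\in X}|\hat y_m(g)|^2 .
\]
Fix a countable $W_1\supseteq W_0$ with $y_m\in L(W_1)$ for all $m$.

Let $X\notin\cU$. Take $(\delta,\gamma)$ from Lemma~\ref{L.pin} for $X$, with $\delta$ so large that $W_1\subseteq W_{\delta,\gamma}$ and $W_1\cap D\subseteq E_\delta$. Send each vertex of $W_1\cap Z_{\delta_0,\gamma_0}$ whose index is in $X$ to a vertex of $Z_{\delta,\gamma}$ with the same index and the same neighbours in $W_1\cap D$. The parameter $C$ allows us to do this injectively. Leave the other vertices of $W_1$ fixed.

This is an isomorphism of induced subgraphs. It induces a trace-preserving embedding $\iota\colon L(W_1)\to Q_{\delta,\gamma}$ that fixes $L(W_0)$. Hence $(\iota(y_m))_m$ commutes with $\pi(K)$, and by (b) it lies in $P_{\delta,\gamma}^{\cV}$. Since $\dist(\iota(y_m),P_{\delta,\gamma})^2\geq\mu_m(X)$, we get $\lim_{m\to\cV}\mu_m(X)=0$.

The same argument applies to $\pi^{-1}$, and Lemma~\ref{L.measures} gives $\cU\cong\cV$.
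\end{proof}

\section{Covering numbers}

A separable factor has no room for such a construction, so we instead attach subsets of $\bbN$ to cardinal invariants of the ultrafilter. These are ultrafilter versions of the slalom numbers of Goldstern and Shelah (\cite{GS}). The forcing adapts the lim inf creature forcing of Kellner and Shelah (\cite{KS1}, \cite{KS2}). Slalom parameters read from earlier generic reals appear in \cite{Ke}.

We identify $k\in\bbN$ with $\{0,\dots,k-1\}$ and define numbers by recursion on $k$. Let
\[
P(k)=\prod_{l<k}f(l)^l,\qquad g(k)=(k+1)P(k),\qquad c(k)=2^{P(k)(1+\sum_{l<k}f(l))}.
\]
Put $r_k(0)=1$. Given $r=r_k(i)$, let $r_k(i+1)$ be the least $N>r+kr^kg(k)^2$ such that every $c(k)$-colouring of a product of at most $k$ sets of size $N$ is constant on a product of subsets of size $r$. It exists by the product Ramsey theorem (\cite[\S5.1]{GRS}). Finally let $f(k)=r_k(2^{kg(k)})$.

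We divide the \emph{levels} $k\in\bbN$ into intervals. Let $t_0=0$, $J(n)=2f(t_n)$ and $t_{n+1}=t_n+1+J(n)$. Write $\langle n,j\rangle=t_n+1+j$ for $j<J(n)$, and write $n_k=n$ if $t_n\leq k<t_{n+1}$. All these functions are recursive.

For $k\colon\bbN\to\bbN$ consider sequences $(S_m)$ with $S_m\subseteq f(k(m))$ and $|S_m|\leq g(k(m))$. Such a sequence \emph{catches} $a\in\prod_mf(k(m))$ if $a(m)\in S_m$ for $\cV$-most $m$. Let $\cov(\cV,k)$ be the least number of sequences needed to catch every $a$.

\begin{theorem}\label{T.force}
The following are jointly consistent relative to ZFC.
\begin{enumerate}
\item[(C1)] For every $X\subseteq\bbN$ and $\mu<\fc$ there are a cardinal $\lambda>\mu^+$ and $j\in\prod_nJ(n)$, with $X=\{n:j(n)\text{ is odd}\}$, such that the following holds. For every $\cV$ and all $\varphi,\psi\in\bbN^{\bbN}$ with $\varphi(m)\geq m$ and $\psi(m)<J(\varphi(m))$,
\[
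\cov(\cV,\langle\varphi,\psi\rangle)=\lambda\iff\psi(m)=j(\varphi(m))\text{ for $\cV$-most }m.
\]
\item[(C2)] For every infinite $\mu$, the set $\mu^{\bbN}$ is covered by $\mu^+$ products of finite sets.
\end{enumerate}
\end{theorem}

Work in a model of GCH and fix $\kappa=\aleph_\kappa$ of uncountable cofinality. For $\xi<\kappa$, \emph{block} $\xi$ is the interval of ordinals $[\omega_{2\xi},\omega_{2\xi+2})$. Its size is $\lambda_\xi=\aleph_{2\xi+2}$ and its \emph{head} is $\gamma_\xi=\omega_{2\xi}$. We shall add an array $\eta(\alpha,k)\in f(k)$, for $\omega\leq\alpha<\kappa$ and $k\in\bbN$.

A \emph{code} is a ground model sequence $\Phi$ in which $\Phi_k(\eta)\subseteq f(k)$ is a function of finitely many entries $\eta(\alpha,l)$ with $l\leq k$. Its \emph{support} is the countable set of those $\alpha$ that occur. There are $\kappa$ codes. Choose codes $\Phi^\xi$ supported below $\gamma_\xi$ so that each code is listed unboundedly often. Put
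\[
j_\xi(n)=2\eta(\gamma_\xi,t_n)+\min(1,|\Phi^\xi_{t_n}(\eta)|).
\]
For $\alpha$ in block $\xi$, the position $(\alpha,k)$ is \emph{live} in $\eta$ if $k=t_n$ or $k=\langle n,j_\xi(n)\rangle$ for some $n$. This depends only on entries at levels below $k$. A set $A\subseteq[\omega,\kappa)$ is \emph{closed} if, whenever it meets block $\xi$, it contains $\gamma_\xi$ and the support of $\Phi^\xi$.

\begin{definition}
A \emph{condition} $p$ consists of the following.
\begin{enumerate}
\item A countable closed set $A$.
\item Sets $E_n\subseteq A$ with $|E_n|\leq n$. Each $\alpha\in A$ lies in almost all $E_n$, and $E_n$ contains the head of every block it meets.
\item Intervals $I_k\subseteq[0,2^{kg(k)})$ of integers, whose lengths are powers of $2$.
\item Nonempty sets $B(\alpha,k)\subseteq f(k)$ for $\alpha\in A$. If $\alpha\in E_{n_k}$ then $|B(\alpha,k)|\geq r_k(\max I_k)$, and otherwise $B(\alpha,k)$ is a singleton.
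\end{enumerate}
We require that
\[
\|p\|_k=\min\Bigl(\frac{\log_2|I_k|}{g(k)},\frac{n_k}{1+|E_{n_k}|}\Bigr)\longrightarrow\infty .
\]
Let $[p]$ be the set of arrays on $A\times\bbN$ whose entry at $(\alpha,k)$ lies in $B(\alpha,k)$ if that position is live, and is $0$ otherwise. We put $q\leq p$ if $A^q\supseteq A^p$, the members of $[q]$ restrict to members of $[p]$, and for almost all $l$
\begin{equation}\label{E.order}
I_l^q\subseteq I_l^p\quad\text{and}\quad E^q_{n_l}\cap A^p=E^p_{n_l}.
\end{equation}
\end{definition}

Members of $[p]$ are built level by level. The set $\pos(p,k)$ of their restrictions to the levels below $k$ has at most $P(k)$ elements. For $t\in\pos(p,k)$ we form $p\wedge t\leq p$ by setting $B(\alpha,l)=\{t(\alpha,l)\}$ and $I_l=\{0\}$ for $l<k$. These conditions form a maximal antichain below $p$.

Any condition can be extended so that $A$ contains a given countable set. Indeed, add the new coordinates to the $E_n$ sufficiently slowly and never before their heads, and give them $B(\alpha,k)=f(k)$ when $\alpha\in E_{n_k}$. So a generic filter $G$ determines an array $\eta$ that restricts to a member of $[p]$ for each $p\in G$.

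The \emph{box} of $p$ at level $k$ is $\prod_{\alpha\in E_{n_k}}B(\alpha,k)$. A point $z$ of the box and $t\in\pos(p,k)$ determine $t^\frown z\in\pos(p,k+1)$. Suppose $|I_k|>1$. To \emph{shrink} level $k$ is to pass to subsets of size $r=r_k(\max I_k-1)$ of the sides of the box, and to the lower half of $I_k$. This lowers $\|p\|_k$ by at most $1$. One shrinking achieves either of the following.
\begin{enumerate}
\item[(S1)] A given $c(k)$-colouring of the box becomes constant.
\item[(S2)] Given sets $T_\alpha(z)$ of size at most $g(k)^2$ that do not depend on $z_\alpha$, we have $z_\alpha\notin T_\alpha(z)$ for all $\alpha$ and all $z$ in the new box.
\end{enumerate}
For (S2), choose the subsets at random. The expected number of violations is at most $kr^kg(k)^2/r_k(\max I_k)<1$.

We use two stronger orders. Write $q\leq^kp$ if $q\leq p$ and \eqref{E.order} holds for all $l\geq k$. Write $q\leq_kp$ if $q\leq^0p$, $B^q(\alpha,l)\subseteq B^p(\alpha,l)$ on $A^p\times\bbN$, these sets and $I_l$ are unchanged for $l<k$, and $E_n$ is unchanged for $n\leq n_k$. In the latter case we identify $\pos(q,k)$ with $\pos(p,k)$. If $p_{i+1}\leq_{k_i}p_i$, with $k_i$ nondecreasing and unbounded, then each $E_n$, $I_l$ and $B(\alpha,l)$ is eventually constant. The limit is a condition below all $p_i$ provided that its norms tend to infinity.

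Say that $p$ \emph{settles} a name $\dot x$ for an ordinal if, for some $k$, the condition $p\wedge t$ decides $\dot x$ for every $t\in\pos(p,k)$. This property passes to stronger conditions. The next lemma is the halving argument of \cite{KS1}, carried out for our order.

\begin{lemma}\label{L.settle}
If $N\geq1$ and $\|p\|_l\geq N+1$ for $l\geq k_0$, then some $q\leq_{k_0}p$ settles $\dot x$ and has $\|q\|_l\geq N$ for $l\geq k_0$.
\end{lemma}

\begin{proof}
We proceed in rounds $k\geq k_0$. Round $k$ starts with a condition $p_k$, where $p_{k_0}=p$, and has one step for each $t\in\pos(p_k,k)$. This step replaces the current condition $u$ by some $u^+\leq_ku$, as follows. Obtain $u'$ from $u$ by replacing $I_l$ with its upper half for all $l\geq k$. If no $s\leq^ku'\wedge t$ settles $\dot x$, let $u^+=u'$.

Otherwise fix such an $s$. Let $\alpha\in A^u$ and $l\geq k$. If $(\alpha,l)$ is live in some member of $[s]$, then $B^s(\alpha,l)\subseteq B^u(\alpha,l)$. If not, replacing $B^s(\alpha,l)$ by $B^u(\alpha,l)$ gives an equivalent condition. So we may assume that this inclusion always holds. Choose $n^*>n_k$ such that $\|s\|_l\geq N+k+1$ for $l\geq t_{n^*}$. Obtain $u^+$ from $s$ by these changes:
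\begin{itemize}
\item for $n<n^*$, use $E^u_n$;
\item for $\alpha\notin A^u$ and $l<t_{n^*}$, reduce $B^s(\alpha,l)$ to a singleton;
\item for $l<k$, use $I^u_l$, and use $B^u(\alpha,l)$ when $\alpha\in A^u$;
\item for $k\leq l<t_{n^*}$, use the lower half of $I^u_l$.
\end{itemize}
The size requirement survives the last change because $I^s_l$ lies in the upper half of $I^u_l$. We have $u^+\leq_ku$ and $u^+\wedge t\leq s$, so $u^+\wedge t$ settles $\dot x$.

In both cases $\|u^+\|_l\geq\min(\|u\|_l,N+k+1)-1/g(l)$ for $l\geq k$. Level $l$ is changed in at most $g(l)$ steps. So all conditions after $p_k$ have norm at least $\min(\|p_k\|_l,N+k+1)-1$ at each $l\geq k$. Hence the halvings are possible, and the limit $q$ is a condition with the required norms.

For $k\geq k_0$ call $t\in\pos(q,k)$ \emph{good} if $q\wedge t$ settles $\dot x$. If some $s\leq^kq\wedge t$ settles $\dot x$, then $t$ is good. Indeed, had we put $u^+=u'$ at the step for $t$, this $s$ would satisfy $s\leq^ku'\wedge t$.

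Colour each point $z$ of the box at level $k\geq k_0$ by the set of $t\in\pos(q,k)$ for which $t^\frown z$ is good. Use (S1) at all these levels to obtain $q'$. If $t^\frown z$ is good for all $z$ in the new box, then shrinking only level $k$ of $q\wedge t$ gives a condition that settles $\dot x$, so $t$ is good. Thus if some $t_*\in\pos(q,k_0)$ is not good, no extension of $t_*$ in any $\pos(q',k)$ is good.

In that case take $s\leq q'\wedge t_*$ deciding $\dot x$, and $k\geq k_0$ with $s\leq^kq$. Let $t'\in\pos(s,k)$ restrict to $t\in\pos(q',k)$. Then $s\wedge t'\leq^kq\wedge t$, so $t$ is good, a contradiction. Hence $q$ settles $\dot x$.
\end{proof}

\begin{lemma}\label{L.read}
The forcing preserves cardinals and forces \textup{(C2)}. In the extension, every sequence of sets $S_k\subseteq f(k)$ equals $\Phi(\eta)$ for some code $\Phi$. In particular $\fc\leq\kappa$.
\end{lemma}

\begin{proof}
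Apply Lemma~\ref{L.settle} repeatedly, with $N$ and $k_0$ tending to infinity. The limit settles countably many given names. Thus every new sequence of ordinals lies in a ground model product of finite sets, and $\aleph_1$ is preserved.

By the $\Delta$-system lemma, among $\aleph_2$ conditions there are two with the same $I_k$ whose data agree on the intersection of their domains. Take their union, and for finitely many $n$ make $E_n$ empty and reduce the corresponding sets $B$ to singletons. This is a common extension. So the forcing is $\aleph_2$-c.c., cardinals are preserved, and (C2) follows from GCH in the ground model.

Now let $q$ settle all $S_k$, with $\|q\|_k\geq1$ for $k\geq k_0$. Given $L\geq k_0$, choose $L'\geq L$ such that the levels of $\eta$ below $L'$ determine $(S_l)_{l<L}$. For $k=L'-1,\dots,k_0$ in turn, shrink level $k$ so that the levels below $k$ determine $(S_l)_{l<\min(k,L)}$. This is possible by (S1): colour $z$ by the function on $\pos(q,k)$ that gives the value of this tuple at $t^\frown z$.

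Each level has finitely many shrinkings, so we can pass to a pointwise limit along a sequence of values $L\to\infty$. Since each $S_l$ depends on finitely many levels, in the limit condition the levels below $k$ determine $(S_l)_{l<k}$ for all $k\geq k_0$. After we fix the levels below $k_0$, each $S_k$ is forced to be a function of the entries $\eta(\alpha,l)$ with $l\leq k$ and $\alpha\in E_{n_l}$.
\end{proof}

If $|S_k|$ is bounded by a ground model function, we may assume that all values of $\Phi_k$ obey the same bound, by replacing the other values with $\emptyset$.

\begin{lemma}\label{L.escape}
Let $p\in G$ and let $\Phi$ be a code with $|\Phi_k|\leq(k+1)g(k)$.
\begin{enumerate}
\item For almost all $n$, the values $\eta(\alpha,t_n)$, $\alpha\in E_n^p$, are distinct.
\item For almost all $k$, if $\alpha\in E^p_{n_k}$ is outside the support of $\Phi$ and $(\alpha,k)$ is live, then $\eta(\alpha,k)\notin\Phi_k(\eta)$.
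\end{enumerate}
\end{lemma}

\begin{proof}
Each statement is forced by a dense set of conditions below $p$. Given $q\leq p$ whose domain contains the support of $\Phi$, apply (S2) at almost all levels. For (1) use $T_\alpha(z)=\{z_\beta:\beta\neq\alpha\}$. For (2) use $T_\alpha(z)=\bigcup_{t\in\pos(q,k)}\Phi_k(t^\frown z)$ if $\alpha$ is outside the support, and $\emptyset$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.force}]
Work in the extension. By Lemma~\ref{L.read} and the choice of the $\Phi^\xi$, every $X$ equals $\{n:j_\xi(n)\text{ is odd}\}$ for unboundedly many $\xi<\kappa$. So it suffices to prove the equivalence in (C1) for $j=j_\xi$ and $\lambda=\lambda_\xi$. Fix $\cV,\varphi,\psi$ and let $k(m)=\langle\varphi(m),\psi(m)\rangle$. Since $k(m)\geq m$, each value $l$ is taken at most $l+1$ times.

For $p\in G$ say that block $\zeta$ \emph{occupies} the level $\langle n,j\rangle$ in $p$ if $\gamma_\zeta\in E^p_n$ and $j_\zeta(n)=j$. By Lemma~\ref{L.escape}(1), almost every level is occupied by at most one block. Let $(*)_\xi$ be the statement that, for some $p\in G$ and $\cV$-most $m$, the level $k(m)$ is occupied in $p$ by a block $\zeta\geq\xi$.

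\emph{If $(*)_\xi$ holds then $\cov(\cV,k)\geq\lambda_\xi$.} Consider fewer than $\lambda_\xi$ sequences $(S_m)$ as in the definition of $\cov(\cV,k)$. For each of them the sets $\bigcup_{k(m)=l}S_m$ have size at most $(l+1)g(l)$ and are given by a code. By the chain condition, all these codes are supported in a ground model set $Z$ of size less than $\lambda_\xi$.

Let $p$ witness $(*)_\xi$. Any $p'\leq p$ has the following extension. For each block $\zeta\geq\xi$ that meets $A^{p'}$, add a new coordinate outside $Z$ from that block. For all $n$ beyond a fixed bound, put this coordinate in $E_n$ whenever $\gamma_\zeta\in E_n$. This at most doubles $|E_n|$. By density some such extension $q$ lies in $G$. For $\cV$-most $m$ we can then choose $\alpha_m\in E^q_{\varphi(m)}\setminus Z$ with $(\alpha_m,k(m))$ live. By Lemma~\ref{L.escape}(2), none of the given sequences catches $a(m)=\eta(\alpha_m,k(m))$.

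\emph{If $(*)_\xi$ fails then $\cov(\cV,k)$ is at most the ground model value of $\aleph_{2\xi}^{\aleph_0}$.} Given $a$, take a code with $|\Phi_l|\leq l+1$ and $\Phi_l(\eta)=\{a(m):k(m)=l\}$. Take $p\in G$ whose domain contains its support. Let $\Psi_l(\eta)$ be the union of the sets $\Phi_l(s)$ over those $s\in\pos(p,l+1)$ such that, for $\alpha\in E^p_{n_l}$,
\[
s(\alpha,l)=\eta(\alpha,l)\text{ if }\alpha<\gamma_\xi,\qquad s(\alpha,l)=0\text{ if }\alpha\geq\gamma_\xi .
\]
Each member of $\pos(p,l)$ has at most one such extension $s$. So $\Psi$ is a code supported below $\gamma_\xi$ with $|\Psi_l|\leq g(l)$. If no block $\zeta\geq\xi$ occupies $l=k(m)$ in $p$, then the restriction of $\eta$ is one of these $s$, and $a(m)\in\Psi_l(\eta)$. Hence $(\Psi_{k(m)}(\eta))_m$ catches $a$. Counting codes supported below $\gamma_\xi$ proves the claim.

In the ground model $\aleph_{2\xi}^{\aleph_0}<\lambda_\xi=\aleph_{2\xi+2}^{\aleph_0}$. Therefore $\cov(\cV,k)=\lambda_\xi$ if and only if $(*)_\xi$ holds and $(*)_{\xi+1}$ fails. In that case block $\xi$ occupies $k(m)$ for $\cV$-most $m$, so $\psi(m)=j_\xi(\varphi(m))$.

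Conversely, suppose this equation holds for $\cV$-most $m$. In every $p\in G$ with $\gamma_\xi\in A^p$, block $\xi$ is then the unique occupant of $k(m)$ for $\cV$-most $m$. Since $G$ is directed, $(*)_\xi$ holds and $(*)_{\xi+1}$ fails.
\end{proof}

\section{Finite groups}

We translate (C1) and (C2) into a statement about groups, which can be found inside factors. Ultraproducts in this section are the classical discrete ones.

\begin{proposition}\label{P.groups}
There is a sequence $d(n)\to\infty$ for which \textup{(C1)} and \textup{(C2)} imply the following. Let $a\in\bbN^{\bbN}$ be strictly increasing, let $G_m$ be groups of cardinality at most $\mu<\fc$, and assume
\[
\textstyle\prod_{\cU}\Sym(d(a(n)))\cong\prod_{\cV}G_m .
\]
Then $G_m$ is finite for $\cV$-most $m$. If also $|G_m|>\max_{n<m}d(n)!$ for $\cV$-most $m$, then $\cU\leq\cV$.
\end{proposition}

Write $x\ein y$ if the $x$-th binary digit of $y$ is $1$. This identifies $\bbN$ with the hereditarily finite sets. Initial segments are transitive, and recursive relations are $\Sigma_1$-definable. Let $y_n$ be the set of quadruples $(j,j\bmod2,P,\mathcal S)$, for $j<J(n)$, where $P$ is the set of numbers below $f(\langle n,j\rangle)$ and $\mathcal S$ is the set of its subsets of size at most $g(\langle n,j\rangle)$. Fix a bounded formula $\chi$ in $\ein$ such that $y=y_n$ if and only if $\exists z\,\chi(n,y,z)$.

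Let $F_n$ be the shortest initial segment of $\bbN$ containing $n$, $y_n$ and such a $z$. Equip it with $<$, $\ein$, the binary relation $|s|\leq i$, and constants $\mathbf n$ and $\mathbf y$ for $n$ and $y_n$. Put $d(n)=|F_n|^2$. Every $F_n$ satisfies the first-order sentence $\Theta$ that says the following.
\begin{enumerate}
\item The order $<$ is linear and discrete, with endpoints, and its first element $0$ has no members. If $x'$ is the successor of $x$, then $x$ has a least non-member $i$, and the members of $x'$ are $i$ and the members of $x$ above $i$.
\item $\exists z\,\chi(\mathbf n,\mathbf y,z)$, and $\chi(\mathbf n,y,z)$ implies that $\max(\mathbf n,y,z)$ is the last element.
\item $|0|\leq0$, and each quadruple $(j,e,P,\mathcal S)\ein\mathbf y$ has $0\ein\mathcal S$. If $s\ein\mathcal S$, $|s|\leq i<\mathbf n$ and $v\ein P$, then some $s'\ein\mathcal S$ with $|s'|\leq i+1$ contains $v$ and all members of $s$.
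\end{enumerate}

\begin{lemma}\label{L.theta}
A model $K$ of $\Theta$ satisfies one of the following.
\begin{enumerate}
\item[(a)] Apart from the relation $|s|\leq i$, it is isomorphic to some $F_n$.
\item[(b)] For every $(j,e,P,\mathcal S)\ein\mathbf y$, each finite set of members of $P$ is contained in a member of $\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (1) and induction, the elements with finitely many predecessors form an initial segment of $(\bbN,<,\ein)$ that is transitive in $K$. If $\mathbf n$ lies outside it, then (3) gives (b). Suppose $\mathbf n=n$ lies in it. If $K$ were infinite it would contain all of $\bbN$, including the true witnesses for $\chi$. Bounded formulas are absolute, so this contradicts (2). Thus $K$ is a finite initial segment, and (2) gives (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.groups}]
We first recall how $\Sym(\Omega)$, for $\Omega=F_n^2$ and large $n$, interprets $F_n$ by fixed formulas with parameters. The transpositions form a conjugacy class. Fix three transpositions $s_i$ moving a point $o$. A transposition $s$ moves $o$ exactly when $(ss_i)^3=1$ for all $i$. The normalizer of the set of these $s$ is the stabilizer of $o$, and its cosets give $\Omega$ with the action.

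Every subset of $\Omega$ is a union of two fixed point sets, so we can name subsets and quantify over them. Hence the orbit relation of a permutation is definable, and every equivalence relation has this form. The diagonal and the kernels of the two projections now identify $\Omega$ with $F_n^2$, and the relations of $F_n$ are subsets of $\Omega$.

Transport these parameters by the given isomorphism. By \L o\'s' theorem, for $\cV$-most $m$ they interpret in $G_m$ a model $K_m$ of $\Theta$ and a faithful action of $G_m$ on $K_m^2$. We obtain an isomorphism $\pi\colon\prod_{\cU}F_{a(n)}\to\prod_{\cV}K_m$. We may assume that $\mu$ is infinite, and $|K_m|\leq\mu$.

Given $X\subseteq\bbN$, take $\lambda>\mu^+$ and $j$ from (C1). Let $\mathbf q=(\mathbf j,\mathbf e,P,\mathcal S)$ be the member of $\mathbf y$ whose first entry is represented by $j(a(n))$. By (C1), applied to $\cU$, the least number of members of $\mathcal S$ that cover $P$ is $\lambda$. The same is true of $\pi(\mathbf q)$. If $\cV$-most $K_m$ satisfied (b), this number would be at most $\mu^+$ by (C2). So for $\cV$-most $m$ we may identify $K_m$ with $F_{\varphi(m)}$ as in (a), where $\varphi$ does not depend on $X$. In particular $|G_m|\leq d(\varphi(m))!$.

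The additional assumption now gives $\varphi(m)\geq m$ for $\cV$-most $m$. If $\psi$ represents $\pi(\mathbf j)$, then $\cov(\cV,\langle\varphi,\psi\rangle)=\lambda$. By (C1), $\psi(m)=j(\varphi(m))$ for $\cV$-most $m$. Comparing the second entries of $\mathbf q$ and $\pi(\mathbf q)$, we see that $a^{-1}(X)\in\cU$ if and only if $\varphi^{-1}(X)\in\cV$. As $X$ is arbitrary and $a$ is injective, $\cU\leq\cV$.
\end{proof}

\section{Separable II$_1$ factors}\label{S.sep}

By Theorem~\ref{T.force}, the hypotheses of our second main result are consistent.

\begin{theorem}\label{T.sep}
Assume \textup{(C1)} and \textup{(C2)}. For a II$_1$ factor $M$ of density character less than $\fc$ and for all $\cU$ and $\cV$, the following are equivalent.
\begin{enumerate}
\item The factors $M^{\cU}$ and $M^{\cV}$ are isomorphic.
\item The groups $U(M)^{\cU}$ and $U(M)^{\cV}$ are isomorphic.
\item The ultrafilters $\cU$ and $\cV$ are isomorphic.
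\end{enumerate}
More generally, $M^{\cU}\cong N^{\cV}$ implies $\cU\cong\cV$ for any two such factors $M$ and $N$.
\end{theorem}

We use formulas of continuous logic (\cite{FHS2}), with variables in the unit ball. A formula $\psi$ with parameters \emph{defines} a nonempty closed set $Z$ if it vanishes on $Z$ and $\psi(x)\geq\dist(x,Z)$ for all $x$. One can then quantify Lipschitz formulas over $Z$, since $\inf_Z\chi=\inf_x(\chi(x)+L\psi(x))$ when $\chi$ is $L$-Lipschitz. In particular $\dist(x,Z)$ is a formula.

The first lemma is an adaptation to arbitrary factors of the description of group elements by the multiplicative unitary in \cite{AG}. We write $\lambda$ for the left regular representation.

\begin{lemma}\label{L.define}
There is a formula with the following property. Whenever $G$ is a finite group and $B(\ell^2G)\otimes B(\ell^2G)$ is a unital subalgebra of a II$_1$ factor $M$, it defines $\lambda(G)\otimes1$ in $M$, using parameters from this subalgebra that do not depend on $M$.
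\end{lemma}

\begin{proof}
Every matrix algebra $A$ has unitaries $u_1,u_2$ such that $\|y-\tau(y)\|_2^2\leq2\sum_i\|[y,u_i]\|_2^2$ for $y\in A$ (\cite[Lemma 3.1]{AT}; with some universal constant this goes back to \cite{Ha}). Take $A=B(\ell^2G)\otimes1$ and write $M=A\otimes C$. Tensoring the inequality shows that $(2\sum_i\|[y,u_i]\|_2^2)^{1/2}$ defines the unit ball of $C$. Since $C'\cap M=A$, the unit ball of $A$ is defined by $\psi_1(x)=\sup\{\|[x,y]\|_2:y\in C,\ \|y\|\leq1\}$.

Let $\sigma$ be the flip, let $W(\delta_g\otimes\delta_h)=\delta_g\otimes\delta_{gh}$, and put
\[
b(x)=\operatorname{Re}\tau\bigl((x\sigma x\sigma)^*WxW^*\bigr).
\]
Write a contraction $x\in A$ as $\sum_g\lambda_gm_g$ with $m_g$ diagonal. Then $WxW^*=\sum_g\lambda_gm_g\otimes\lambda_g$, and so $b(x)=\sum_g\|m_g\|_2^2\operatorname{Re}\tau(m_g)$. We also have $\sum_g\|m_g\|_2^2\leq1$ and $\|x-\lambda_g\|_2^2\leq2-2\operatorname{Re}\tau(m_g)$. It follows that $\dist(x,\lambda(G))\leq2(1-b(x))^{1/2}$. Since $b$ is $3$-Lipschitz and equals $1$ on $\lambda(G)$, the formula $\psi_1+2(1-b+3\psi_1)^{1/2}$ is as required.
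\end{proof}

By \L o\'s' theorem, the same formula defines a copy of the discrete ultraproduct of any sequence of finite groups in an ultraproduct of II$_1$ factors. We call it a \emph{regular copy}. Its distinct elements are at distance $\sqrt2$.

\begin{lemma}\label{L.internal}
Let $N_m$ be II$_1$ factors and let $Z$ be a definable subgroup of $U(\prod_{\cV}N_m)$ whose distinct elements are at distance $\sqrt2$. Then there are $1$-separated sets $G_m\subseteq U(N_m)$, each with a group structure, such that the natural map is an isomorphism of the discrete ultraproduct $\prod_{\cV}G_m$ onto $Z$.
\end{lemma}

\begin{proof}
Choose representatives for the parameters of the formula $\dist(x,Z)$, and let $\chi_m$ be its interpretation in $N_m$. By \L o\'s' theorem there are $\e_m>0$, tending to $0$ along $\cV$, such that each contraction $x\in N_m$ is within $\chi_m(x)+\e_m$ of the set $Z_m=\{u\in U(N_m):\chi_m(u)\leq\e_m\}$. So $Z$ consists exactly of the elements with representatives in the sets $Z_m$.

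Let $G_m$ be a maximal $1$-separated subset of $Z_m$. Since $1<\sqrt2$, the discrete ultraproduct of the $G_m$ maps bijectively onto $Z$. For $\cV$-most $m$, every product of two elements of $G_m$ is within $1/3$ of a unique element of $G_m$. Otherwise a sequence of counterexamples would give a product outside $Z$. The resulting operations induce the multiplication of $Z$, so $\cV$-most of them are group laws. Take the remaining $G_m$ to be trivial.
\end{proof}

Next we need the stability theorem of Gowers--Hatami (\cite{GH}) and De Chiffre--Ozawa--Thom (\cite{DOT}). We include their argument to obtain a version without amplification.

\begin{lemma}\label{L.stable}
Let $G$ be a finite group, $M$ a II$_1$ factor, and $x\colon G\to U(M)$ a map with $\|x_{gh}-x_gx_h\|_2\leq\e$ for all $g,h$. Then there is a homomorphism $\rho\colon G\to U(M)$ with $\|\rho(g)-x_g\|_2\leq49\e$ for all $g$.
\end{lemma}

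\begin{proof}
Work in $M\otimes B(\ell^2G)$ with the trace $\tau\otimes\operatorname{Tr}$, and identify $M$ with $M\otimes e_{1,1}$. The element $v=|G|^{-1/2}\sum_hx_h^*\otimes e_{h,1}$ satisfies $v^*v=1_M$ and $\|\lambda_gv-vx_g\|_2\leq\e$. So $p=vv^*$ is within $2\e$ of the average $\bar p$ of its conjugates under $\lambda(G)$. The projection $q=1_{[1/2,1]}(\bar p)$ is a nearest projection to $\bar p$. It commutes with $\lambda(G)$, it satisfies $\|p-q\|_2\leq4\e$, and its trace is within $16\e^2$ of $1$.

The commutant of $\lambda(G)$ is diffuse, so it contains a projection $q'$ of trace $1$ that is comparable with $q$. Then $\|p-q'\|_2\leq8\e$. By \cite[Lemma 1.4]{Co} there is a unitary $w$ with $wpw^*=q'$ and $\|w-1\|_2\leq3\|p-q'\|_2$. Take $\rho(g)=v^*w^*\lambda_gwv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.sep}]
By Dye's theorem it suffices to prove the last assertion. Let $\pi\colon M^{\cU}\to N^{\cV}$ be an isomorphism. By symmetry we need only show $\cU\leq\cV$. We look for a regular copy in $M^{\cU}$ whose image meets the size requirement of Proposition~\ref{P.groups}.

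Choose a strictly increasing $b$ with $d(b(m))>d(n)$ for all $n<m$. Let $Z_2\subseteq N^{\cV}$ be a regular copy of $\prod_{\cV}\Sym(d(b(m)))$. By Lemma~\ref{L.internal}, $\pi^{-1}(Z_2)=\prod_{\cU}K_n$, where $|K_n|$ is at most the density character of $M$. By the first part of Proposition~\ref{P.groups}, with the ultrafilters interchanged, we may assume that the $K_n$ are finite. The inclusions $K_n\subseteq U(M)$ induce a homomorphism on the ultraproduct, so their maximal multiplicative defects tend to $0$ along $\cU$. By Lemma~\ref{L.stable} we may replace them by homomorphisms $\rho_n$.

Choose a strictly increasing $a$ with $d(a(n))\geq|K_n|$, and regard $K_n$ as a subgroup of $S_n=\Sym(d(a(n)))$. The commutant of $\rho_n(K_n)$ in $M$ is of type II$_1$, so it contains $B(\ell^2S_n)\otimes B(\ell^2S_n)$ unitally. Let $Z_1$ be the resulting regular copy of $\prod_{\cU}S_n$. Choose $k_n\colon S_n\to K_n$ with $k_n(gh)=gk_n(h)$ for $g\in K_n$, and define unitaries
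\[
c_n=\sum_{h\in S_n}\rho_n(k_n(h))\,(e_{h,h}\otimes1).
\]
Then $c_n\lambda_gc_n^*\lambda_g^*=\rho_n(g)$ for $g\in K_n$. With $c'=\pi((c_n)_n)$ we obtain
\[
Z_2\subseteq\{c'zc'^*z^*:z\in\pi(Z_1)\}.
\]

Write $\pi(Z_1)=\prod_{\cV}G_m$ by Lemma~\ref{L.internal}, and let $(c'_m)$ represent $c'$. For $\cV$-most $m$, each of the $d(b(m))!$ unitaries in the $m$-th coordinate of $Z_2$ is within $1/2$ of $c'_mzc_m'^*z^*$ for some $z\in G_m$. These unitaries are $\sqrt2$ apart, so $|G_m|\geq d(b(m))!$. The second part of Proposition~\ref{P.groups} gives $\cU\leq\cV$.
\end{proof}

The bound on the density character is optimal, by an instance of Ad\'amek's fixed point construction (\cite{Ad}).

\begin{proposition}\label{P.sharp}
In ZFC, there is a II$_1$ factor of cardinality $\fc$ that does not determine the ultrafilter.
\end{proposition}

\begin{proof}
Fix $\cU$. We build an increasing chain of II$_1$ factors $M_\alpha$ of cardinality $\fc$, for $\alpha\leq\omega_1$, with compatible embeddings $e_\alpha\colon M_\alpha\to M_\alpha^{\cU}$. Let $e_0$ be the diagonal embedding. Given $e_\alpha$, choose $M_{\alpha+1}\supseteq M_\alpha$ so that $e_\alpha$ extends to an isomorphism $e_{\alpha+1}$ of $M_{\alpha+1}$ onto $M_\alpha^{\cU}\subseteq M_{\alpha+1}^{\cU}$. At limits take tracial inductive limits.

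Every sequence in $M=M_{\omega_1}$ lies in some $M_\alpha$ with $\alpha<\omega_1$, so $e_{\omega_1}$ is onto. Hence $M^{\cU}\cong(M^{\cU})^{\cU}\cong M^{\cU\otimes\cU}$. But $\cU\otimes\cU\not\cong\cU$, because the first projection maps $\cU\otimes\cU$ to $\cU$ and is injective on no member of $\cU\otimes\cU$ (see \cite[\S9]{CN}).
\end{proof}

\section{Relative commutants and C*-algebras}

Let $R$ denote the hyperfinite II$_1$ factor and $\mathcal Z$ the Jiang--Su algebra.

\begin{corollary}
Assume \textup{(C1)} and \textup{(C2)}. Then $R'\cap R^{\cU}\cong R'\cap R^{\cV}$ if and only if $\cU\cong\cV$.
\end{corollary}

\begin{proof}
Write $R=\bigotimes M_2(\mathbb C)$ and let $R_k$ be the commutant of the first $k$ tensor factors. Then $Q=R'\cap R^{\cU}$ is the union of the chain of factors $Q_\nu=\prod_{\cU}R_{\nu(n)}$, where $\nu(n)\to\infty$ along $\cU$. Every unital embedding of $R$ in itself is approximately inner, and therefore elementary. So this chain is elementary.

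By Lemma~\ref{L.define}, a regular copy in some $Q_\nu$ is defined by the same formula in all larger members of the chain, and hence in $Q$. It lies in the bicommutant in $Q$ of a finite set. On the other hand, \eqref{E.comm} shows that the bicommutant in $Q$ of a subset of $Q_\nu$ stays in $Q_\nu$. Thus an isomorphism of relative commutants carries each regular copy to a definable subgroup of some member of the other chain. The proof of Theorem~\ref{T.sep} now applies, with each step performed in a sufficiently large member of the appropriate chain.
\end{proof}

\begin{corollary}
Assume \textup{(C1)} and \textup{(C2)}. Let $A$ be a separable, unital, exact, $\mathcal Z$-stable C*-algebra with a unique tracial state, such as a UHF algebra or $\mathcal Z$. Then the norm ultrapowers $A^{\cU}$ and $A^{\cV}$ are isomorphic if and only if $\cU\cong\cV$.
\end{corollary}

\begin{proof}
By \cite[Theorem 8]{Oz}, limits of traces on $A$ are weak*-dense in the tracial states of $A^{\cU}$. So $A^{\cU}$ has a unique tracial state. By Kaplansky's density theorem, the quotient by its trace-kernel ideal is the tracial ultrapower of the separable II$_1$ factor $\pi_\tau(A)''$. Apply Theorem~\ref{T.sep}.
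\end{proof}

We do not know whether these corollaries extend to all separable McDuff factors and to all separable infinite-dimensional C*-algebras. The continuum is a fixed point of the aleph function in our model, and we also do not know whether the conclusion of Theorem~\ref{T.sep} is consistent with $\fc=\aleph_2$.

\end{document}
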